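\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\SV}{\mathrm{S6V}}
\newcommand{\hs}{h^{\mathrm{step}}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\title{The KPZ fixed point in boundary-weighted six-vertex models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the ferroelectric six-vertex model with spin Hall--Littlewood boundary weights, for which Dimitrov and Rychnovsky conjectured a phase diagram with frozen, liquid and KPZ regions. For all parameters we find the KPZ region, which is bounded by two half-lines and an explicit caustic. In this region the model is exponentially close in total variation to a stochastic six-vertex model, and its local statistics converge to KPZ pure states. Its height function converges, jointly in space and time, to the KPZ fixed point started from a narrow wedge on the caustic. The stochastic description fails in every neighborhood of every point of the caustic.
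\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Section \ref{S11} recalls the conjecture that motivates this paper and the work around it. Section \ref{S12} defines the model and states the results.

\subsection{Preface}\label{S11}
The six-vertex model is a Gibbs measure on up-right lattice paths that may share vertices but not edges. In the ferroelectric phase $\Delta>1$ its pure states are expected to be of three kinds \cite{BS,A22}. There are frozen states, liquid states with Gaussian free field fluctuations, and Kardar--Parisi--Zhang (KPZ) states. The last kind has no counterpart in dimer models.

KPZ behavior is well understood when the vertex weights are stochastic and the paths leave the domain freely. The configuration is then a Markov process, the stochastic six-vertex model of Gwa and Spohn \cite{GS}. Borodin, Corwin and Gorin \cite{BCG} found its Tracy--Widom fluctuations, and Aggarwal \cite{A20} found its limit shapes and local statistics. Aggarwal, Corwin and Hegde \cite{ACH1,ACH2} proved its convergence to the directed landscape \cite{DOV} and to the KPZ fixed point \cite{MQR}.

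Once the exit points of the paths are weighted, the law of each vertex depends on the whole configuration and these results no longer apply. Building on the work of Borodin and Petrov \cite{BP}, Dimitrov \cite{D} studied a family of boundary weights for which the model stays integrable. Following a suggestion of Borodin and Toninelli, he proposed that a liquid region appears near the origin and pushes the KPZ region away. Dimitrov and Rychnovsky \cite{DR} turned this into a conjectural phase diagram and set its proof as a long-term goal. The papers \cite{D,DR} obtain the GUE-corners process at two turning points on the axes. We know of no published result on the interior of the diagram.

For $\Delta<1$, where KPZ states are absent, there has been much recent progress; see for example \cite{GL,DKLM,Buf,Liao}. Closer to our setting is the five-vertex model. There de Gier, Kenyon and Watson \cite{dGKW} found regions adjacent to the liquid one in which the variational principle does not even determine the limit shape.

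We prove the KPZ part of the conjecture of \cite{D,DR} for all parameters, with the full space-time scaling limit. The boundary weight amounts to conditioning a stochastic model of size $M$ on an event of probability $e^{-cM^2}$. Our main task is to find the region in which such a strong conditioning is not felt.

\subsection{Model and results}\label{S12}
Fix $v^{-1}>u>s>1$ and put $q=s^{-2}$ and $w=v^{-1}$. For $0<a<b$ let
$$p(a,b)=\frac{b-a}{b-qa}\in(0,1).$$
In the stochastic six-vertex model $\SV(a,b)$ the vertices are sampled successively from the bottom left. A path that enters a vertex alone from the left goes straight with probability $p(a,b)$. A path that enters alone from below goes straight with probability $qp(a,b)$. Otherwise the path turns. \emph{Step} entrance data means that a path enters each row from the left and none enters from below.

Let $\PP^{N,0}$ be the law of $\SV(s,u)$ on $\mathbb N\times\{1,\dots,N\}$ with step data. For a path collection $\pi$, let $\lambda^y=(\lambda_1^y>\dots>\lambda_y^y)$ list the columns in which paths leave row $y$ upwards. The boundary-weighted model is
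\begin{equation}\label{model}
\PP^{N,M}(\pi)=p(u,w)^{NM}\phi_M(\lambda^N)\,\PP^{N,0}(\pi),\qquad
\phi_M(\lambda)=\sum_{\kappa_1>\dots>\kappa_N\ge1}(-s)^{|\kappa|-|\lambda|}\,\mathsf G^c_{\lambda/\kappa}(v,\dots,v).
\end{equation}
Here $|\lambda|=\sum_i\lambda_i$, and $\mathsf G^c_{\lambda/\kappa}$ is the skew spin Hall--Littlewood function in $M$ variables, recalled in the proof of Lemma \ref{ident}. This is the measure $\PP^{N,M}_{u,v}$ of \cite[Section 1.2]{DR}, written through its density with respect to the case $M=0$. We have dropped its deterministic column $0$.

By \cite[Section 2.2]{DR}, the measures (\ref{model}) have total mass one and are consistent in $N$. They therefore define a measure $\PP^M$ on paths in the quadrant. Its \emph{height function} is
$$h(x,y)=\#\{i:\lambda_i^y>x\}.$$
For real arguments we round $y$ down and interpolate linearly in $x$. Heights are $1$-Lipschitz in each variable, so rounding plays no role in our limits and is usually omitted.

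\begin{definition}\label{constants}
For $\theta\in[0,1]$, $a>0$ and $P=(x,y,m)$ put
$$\rho_a(\theta)=\frac{a\theta}{a\theta+u(1-\theta)},\qquad F_P(\theta)=m\big(1-\rho_w(\theta)\big)+y\theta-x\rho_s(\theta).$$
For $\theta\in(0,1)$ and $b\in\{u,w\}$ define the positive numbers
$$\chi_a=\rho_a(1-\rho_a),\qquad c_b=\chi_b/\chi_s,\qquad \tau_b=\chi_b(\rho_b-\rho_s),$$
and define the \emph{characteristic}
$$\mathsf p_\theta(t)=\Big(c_u\frac{\tau_w+t}{\tau_u}-c_w,\ \frac{\tau_w+t}{\tau_u}\Big),\qquad t\ge0 .$$
Finally, let
$$\mathcal K=\{\mathsf p_\theta(t):0<\theta<1,\ t>0\},\qquad \Gamma=\{\mathsf p_\theta(0):0<\theta<1\},$$
$$\mathcal R=\Big\{(x,y):x>0,\ y>\min_{0\le\theta\le1}\big(\rho_w'(\theta)+x\rho_s'(\theta)\big)\Big\}.$$
\end{definition}

We record the geometry of these sets. The function $\rho_a'=au/(u+(a-u)\theta)^2$ is convex, so $F_P'$ is concave for $P\in[0,\infty)^3$. From $\chi_u\rho_a'=\chi_a$ we get
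\begin{equation}\label{crit}
F_P'(\theta)=0\iff x=c_uy-c_wm,\qquad\text{and then}\qquad \chi_u^2F_P''(\theta)=-2(\tau_uy-\tau_wm).
\end{equation}
Since $\tau_w/c_w>\tau_u/c_u$, we have $c_uy-c_wm>0$ whenever $y>0$ and $\tau_uy\ge\tau_wm\ge0$.

A concave function has at most one zero with negative derivative. Hence the open half-lines that form $\mathcal K$ are disjoint. By the implicit function theorem, $\mathcal K$ is an open subset of $\mathcal R$ and $\theta=\theta(x,y)$ is smooth on it. The arc $\Gamma\subset\partial\mathcal R$ is the envelope, or caustic, of the characteristics. The rest of $\partial\mathcal K$ lies on the lines $y=w/u+sx/u$ and $y=u/w+ux/s$.

Let $\LL(x,r;z,t)$ be the directed landscape \cite{DOV}. The process $\LL(0,0;z,t)$ is the KPZ fixed point started from a narrow wedge. The following is our main result.

\begin{theorem}\label{main}
Fix $v^{-1}>u>s>1$ and $\theta\in(0,1)$. For $t>0$ and $z\in\mathbb R$ set
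$$\hh_t^M(z)=\frac{F_{(X,Y,M)}(\theta)-h(X,Y)}{M^{1/3}},\qquad\text{where}\quad (X,Y)=M\mathsf p_\theta(t)+\big(2\chi_s^{-1}M^{2/3}z,\,0\big).$$
Then for all $t_1,\dots,t_k>0$, under $\PP^M$ and as $M\to\infty$,
$$\big(\hh^M_{t_1},\dots,\hh^M_{t_k}\big)\Longrightarrow\big(\LL(0,0;\cdot,t_1),\dots,\LL(0,0;\cdot,t_k)\big)$$
in the topology of uniform convergence on compact sets.
\end{theorem}

In particular, the height profile at each point of $\mathcal K$ converges to a rescaled parabolic Airy$_2$ process. Along each characteristic, time is counted from the point where it touches $\Gamma$.

The second result explains why this happens. The \emph{past} of a lattice rectangle $R$ consists of all vertices in lower rows, together with the vertices to the left of $R$ in its own rows. Let
$$\delta(R)=\EE\Big[d_{\mathrm{TV}}\big(\text{law of $\pi|_R$ given the past of $R$},\ \text{stochastic model on $R$}\big)\Big],$$
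where the stochastic model has the same entrance data as $\pi|_R$. Let $\mu_\theta$ be the KPZ pure state of $\SV(s,u)$ in which vertical edges have density $\rho_s(\theta)$ and horizontal edges have density $\theta$; see Section \ref{S21}.

\begin{theorem}\label{phase}
Fix $v^{-1}>u>s>1$, and let $B\subset(0,\infty)^2$ be a closed rectangle with sides parallel to the axes. The following hold under $\PP^M$ as $M\to\infty$.
\begin{enumerate}
\item If $B\subset\mathcal R$, then $\delta(MB)\le Ce^{-M/C}$ for a constant $C$.
\item If the interior of $B$ meets $\Gamma$, then $\delta(MB)\to1$.
\item We have $M^{-1}h(Mx,My)\to F_{(x,y,1)}(\theta(x,y))$ in probability, locally uniformly on $\mathcal K$. For each $(x,y)\in\mathcal K$, the configuration seen from $(\lfloor Mx\rfloor,\lfloor My\rfloor)$ converges locally in law to $\mu_{\theta(x,y)}$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{DR} the KPZ region is pictured as a translate of the cone of the stochastic model. The set $\mathcal K$ has the same two asymptotic directions as that cone. However, each characteristic is moved by a different amount, and the tip opens into the arc $\Gamma$.
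\end{remark}

\begin{remark}
We do not prove the whole phase diagram of \cite{DR}. Part (2) shows that the stochastic description ends at $\Gamma$, but we do not describe the model outside $\mathcal R$. In particular, we do not obtain the conjectured Gaussian free field in the liquid region.
\end{remark}

Unlike the proofs in \cite{D,DR}, ours use no contour integrals. We first realize $\PP^{N,M}$ as a stochastic model with $M$ extra rows, conditioned on all of these rows ending occupied. A Markov duality expresses this conditioning through a second height function, which evolves backwards and must stay below the first. If the two heights are at distance $g$, then the conditioning changes the law of a vertex by $O(q^g)$.

The heart of the proof is to show that the gap $g$ has order $M$ throughout $\mathcal R$. By the Yang--Baxter equation, each of the two heights has a known law on one side of a three-dimensional parameter space. As long as the gap is open, estimates can be carried back from these two sides along two families of characteristics. Since the gap is Lipschitz, a continuity argument keeps it open all the way to $\Gamma$.

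It follows that along a characteristic the height evolves by the KPZ fixed point from some unknown profile. Running this profile through the extra rows must produce the Airy$_2$ process. We show that near $\Gamma$ this forces the unknown profile to be a narrow wedge.

\subsection{Outline of the paper}
Section \ref{S2} constructs the conditioned model. Section \ref{S3} introduces the duality and bounds $\delta(R)$. Section \ref{S4} proves Theorems \ref{main} and \ref{phase}, assuming Lemma \ref{wedge} on the directed landscape. That lemma is proved in Section \ref{S5}.

\section{Measures on line diagrams}\label{S2}
Here we collect some facts about the stochastic model and then relate it to $\PP^{N,M}$. In Sections \ref{S2} and \ref{S3} the parameters $q\in(0,1)$ and $0<s<u<w$ are arbitrary. The relation $q=s^{-2}$ is used only in Lemma \ref{ident}.

\subsection{The stochastic six-vertex model}\label{S21}
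Let $b\in\{u,w\}$. Heights live on faces, and $h(x,y)$ is the height of the face northeast of the vertex $(x,y)$. The height drops by one when we cross an occupied vertical edge rightwards. It rises by one when we cross an occupied horizontal edge upwards.

We generate $\SV(s,b)$ from two independent \emph{coins} at each vertex. They tell a lone horizontal path and a lone vertical path whether to turn. If both coins say ``turn'', the right output equals the bottom input, whatever the left input is. Such vertices cut each row into finite pieces, so the model is also well defined on the half-plane $\mathbb Z\times\mathbb N$.

Suppose that the entrance edges of a quadrant are independent, with density $\rho_b(\theta)$ on the left and $\rho_s(\theta)$ at the bottom. By \cite[Lemma A.2]{A18}, the same then holds for every smaller quadrant. This gives a translation invariant measure on $\mathbb Z^2$, which for $b=u$ is $\mu_\theta$.

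Let $\hs$ be the height function for step data, with $\hs(0,0)=0$, and put
$$d_b(x,y)=\max_{0\le\theta\le1}\big(y\rho_b(\theta)-x\rho_s(\theta)\big).$$
The next lemma is standard.

\begin{lemma}\label{basic}
The model $\SV(s,b)$ on $[1,X]\times[1,Y]$ has the following properties.
\begin{enumerate}
\item For any entrance data, $h(x,y)-h(0,0)\le\hs(x,y)$ at all faces, if both sides use the same coins.
\item There is a constant $C_0$ such that, with probability at least $1-e^{-Y}$ over the coins, the vertices to the right of column $C_0Y$ do not depend on the left entrance data.
\item For $x,y\ge0$ and $\varepsilon>0$, the probability that $|\hs(nx,ny)-nd_b(x,y)|>\varepsilon n$ decays exponentially in $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The coins preserve inclusion between sets of occupied edges. In the rectangle $[1,x]\times[1,y]$, the difference $h(x,y)-h(0,0)$ equals right exits minus bottom entrances. So it cannot decrease when we fill the left side. It also equals left entrances minus top exits, so it cannot decrease when we then empty the bottom side.

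(2) Suppose that the bottom inputs of a row to the right of column $k$ do not depend on the left data. Then neither do the vertices beyond the first place after $k$ where both coins say ``turn''. The range of dependence is thus bounded by a sum of $Y$ independent geometric variables.

(3) For the lower tail, apply (1) to the stationary data with the maximizing $\theta$. The numbers of left entrances and of top exits are both binomial, so Hoeffding's inequality applies.

For the upper tail, recall that $n^{-1}\hs(nx,ny)\to d_b(x,y)$ in probability \cite[Theorem 1.1]{BCG}, and hence in mean. By (1), $\hs(kX_0,kY_0)$ is at most a sum of $k$ independent copies of $\hs(X_0,Y_0)$. Take $(X_0,Y_0)=(\lfloor n_0x\rfloor,\lfloor n_0y\rfloor)$ with $n_0$ large and fixed. Hoeffding's inequality and the Lipschitz property finish the proof.
\end{proof}

\subsection{The measure $\QQ$}
Fix $L,N,M\ge0$ and let $K=L+N+M$. A \emph{cut} is a word with $L$ letters $s$, $N$ letters $u$ and $M$ letters $w$. A \emph{crossing at $i$} exchanges letters $b>a$ that stand in positions $i$ and $i+1$, in this order. It acts on occupation variables $\eta\in\{0,1\}^K$ by a Markov kernel $W_i=W_i(a,b)$, which moves the pair $\eta_i\eta_{i+1}$ by
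$$10\to01\ \text{ with probability }p(a,b),\qquad 01\to10\ \text{ with probability }qp(a,b).$$
This is one vertex of $\SV(a,b)$. Position $i$ holds its left input and top output, and position $i+1$ holds its bottom input and right output.

The Yang--Baxter equation for these weights (see \cite{BP}) reads
$$W_i(u,w)W_{i+1}(s,w)W_i(s,u)=W_{i+1}(s,u)W_i(s,w)W_{i+1}(u,w).$$
Equal letters never cross, and two letters cross at most once. Thus two sequences of crossings from a cut $\sigma$ to a cut $\sigma'$ are reduced words for the same permutation. Such words are related by braid moves and commutations. So the product of the kernels depends only on the two cuts, and we call it $W(\sigma,\sigma')$.

\begin{definition}
A \emph{diagram} is a sequence of crossings from $\sigma_0=w^Mu^Ns^L$ to $\sigma_1=s^Lu^Nw^M$. Run the Markov chain along a diagram, starting from $\eta=1^{M+N}0^L$. Let $E$ be the event that the last $M$ positions are occupied at the end, and let $Z$ be its probability. We write $\QQ$ for the law of the chain conditioned on $E$.
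\end{definition}

To compute $Z$, let the letters $w$ cross all the letters $u$ first, which does not change $\eta$, and then all the letters $s$. The event $E$ requires their paths to go straight. Hence
\begin{equation}\label{Z}
Z=p(s,w)^{LM}.
\end{equation}

The \emph{standard diagram} has three blocks. In the first, the letters $u$ cross the letters $s$; this is $\SV(s,u)$ on $[1,L]\times[1,N]$. In the second, the letters $w$ cross the letters $s$; this is $\SV(s,w)$ on $[1,L]\times[N+1,N+M]$. In the third, the letters $w$ cross the letters $u$.

\begin{lemma}\label{ident}
Let $q=s^{-2}$ and $w=v^{-1}$. If $\lambda_1^N(\pi)\le L$, then under $\QQ$ the first block of the standard diagram equals $\pi$ with probability $\PP^{N,M}(\pi)$. In particular, the law of this block converges to $\PP^{N,M}$ in total variation as $L\to\infty$.
\end{lemma}

\begin{proof}
By \cite[Definition 2.1]{DR}, $\mathsf G^c_{\lambda/\kappa}$ is the partition function of up-right paths in $M$ rows that enter at the bottom at $\kappa$ and leave at the top at $\lambda$. Write vertex types as (bottom, left; top, right). For $q=s^{-2}$ the type $(1,1;2,0)$ has weight zero, so no edge is ever shared. The remaining weights are
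$$\begin{array}{c|c|c|c|c|c}
(0,0;0,0)&(1,0;1,0)&(0,1;0,1)&(1,1;1,1)&(1,0;0,1)&(0,1;1,0)\\ \hline
1&\frac{1-v/s}{1-sv}&\frac{v-s}{1-sv}&-\frac1s&\frac{(1-q)v}{1-sv}&\frac{1-s^2}{1-sv}
\end{array}$$
There are $|\lambda|-|\kappa|$ occupied horizontal edges. We can therefore absorb $(-s)^{|\kappa|-|\lambda|}$ by multiplying each vertex with an occupied right edge by $-1/s$.

Put $p=p(s,w)=(1-sv)/(1-v/s)$. The first four weights become $1$, $1/p$, $1/p$ and $q$. The last two occur equally often in each row, and their product becomes $(1-p)(1-qp)/p^2$. Now turn the picture upside down and exchange occupied and empty horizontal edges. We obtain the weights of $\SV(s,w)$, divided by $p$ at each vertex. So for $L\ge\lambda_1$, the number $p^{LM}\phi_M(\lambda)$ is the probability that all $M$ rows of the second block leave column $L$ occupied, given the bottom data $\lambda$.

If the first block equals $\pi$, then the positions of the letters $u$ are empty after it. The event $E$ then requires that the $M$ rows leave column $L$ occupied and go straight through the third block. This has probability $p^{LM}\phi_M(\lambda^N)p(u,w)^{NM}$. Dividing by (\ref{Z}) gives (\ref{model}).
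\end{proof}

A \emph{face} is a cut together with an index $0\le i\le K$. Its \emph{coordinates} $(x,y,m)$ are defined as follows. Among the first $i$ letters, $x$ is the number of letters $s$ and $m$ is the number of letters $w$. Among the last $K-i$ letters, $y$ is the number of letters $u$. The height and the \emph{reduced height} of the face are
$$h=\sum_{j>i}\eta_j,\qquad H=h-(M-m).$$
In the standard diagram, $h$ is the usual height function. The face northeast of a vertex $(x,y)$ of the first block has coordinates $(x,y,M)$. The face northeast of $(x,N+j)$ has coordinates $(x,N,M-j)$.

\begin{lemma}\label{faces}
The following hold under $\QQ$.
\begin{enumerate}
\item The law of $H$ depends only on the coordinates $P$ of the face, and not on $L,N,M$ or on the diagram. We write $\mathsf H(P)$ for a variable with this law.
\item The variables $\mathsf H(P)$ and $\mathsf H(P')$ can be coupled so as to differ by at most $\|P-P'\|_1$.
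\item In the standard diagram, the reduced heights at $(x,N,0)$, $0\le x\le L$, have the joint law of the heights $\hs(x,N)$ of $\SV(s,u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider a face $(\sigma,i)$, and let $\Pi$ be multiplication by the indicator of $\{h=k\}$. Then $Z\QQ(h=k)$ is the value of $W(\sigma_0,\sigma)\Pi W(\sigma,\sigma_1){\bf 1}_E$ at the initial state. A crossing at $j\ne i$ commutes with $\Pi$. So this value does not change if we rearrange the first $i$ or the last $K-i$ letters of $\sigma$.

We may therefore use any diagram that contains a face with coordinates $(x,y,m)$. We choose the following one.
\begin{itemize}
\item Pass to the cut $u^{N-y}w^mu^yw^{M-m}s^L$. This does not change $\eta$.
\item Move $w^{M-m}$ across $s^L$. On $E$ these paths go straight, and the positions of $s^L$ stay empty.
\item The subword $w^mu^ys^x$ now carries $1^{m+y}0^x$. Run the standard diagram of size $(x,y,m)$ on it.
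\item Move $w^m$ across the empty positions $s^{L-x}$. The event $E$ requires the corresponding event for the small diagram, and requires these $m$ paths to go straight.
\item Perform the remaining crossings. They do not touch the last $M$ positions.
\end{itemize}
Thus under $\QQ$ the small diagram has its own conditioned law. The northeast corner of its first block has coordinates $(x,y,m)$, and $H$ there is the height in the small diagram. This proves (1), and shows that $0\le\mathsf H(P)\le y$.

(2) If $\|P-P'\|_1=1$, then $P$ and $P'$ are the coordinates of adjacent faces of one cut. Every cut occurs in some diagram, and adjacent reduced heights differ by at most one. The general case follows by composing couplings.

(3) These reduced heights equal $N-\eta_1-\dots-\eta_x$, where $\eta$ is the final state. The law of that state does not depend on the diagram. In the diagram used for (\ref{Z}), the conditioned chain reaches $1^N0^L1^M$ on the cut $u^Ns^Lw^M$. From then on it is the unconditioned model with step data.
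\end{proof}

\section{Estimates for $\delta(R)$}\label{S3}
In this section $R$ is a rectangle in one of the first two blocks of the standard diagram. The quantity $\delta(R)$ is computed under $\QQ$, with the stochastic weights of that block. We bound it by the gap between two height functions, and then show that this gap is large.

\subsection{Duality}
For $\eta,\xi\in\{0,1\}^K$ and an integer $g_K$, define the \emph{gaps} and the function $D$ by
$$g_i=g_K+\sum_{j>i}(\eta_j-\xi_j),\qquad D(\eta,\xi)={\bf 1}\{g_K\ge0\}\prod_{j:\ \eta_j=0,\ \xi_j=1}(1-q^{g_j}).$$
We take $g_K=0$ everywhere except in Lemma \ref{mono}. Let $\widetilde W_i$ be the kernel on $\xi$ that moves $01\to10$ with probability $p=p(a,b)$ and $10\to01$ with probability $qp$.

Self-dualities of this kind are known for exclusion processes and vertex models \cite{CFG,FKZ}. The same product is the interaction in the Hall--Littlewood Gibbs property of Corwin and Dimitrov \cite{CD}. We verify directly what we need.

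\begin{lemma}\label{dual}
The function $D$ has the following properties.
\begin{enumerate}
\item $0\le D\le{\bf 1}\{\min_ig_i\ge0\}$, and $D\ge{\bf 1}\{\min_ig_i\ge r\}-Kq^r$ for $r\ge0$.
\item $W_iD=\widetilde W_iD$, where the kernels act on $\eta$ and on $\xi$ respectively.
\item Let $\eta^+$ and $\eta^-$ have the pairs $01$ and $10$ in positions $i,i+1$, and agree elsewhere. Then
$$|D(\eta^+,\xi)-D(\eta^-,\xi)|\le(1-q)^{-1}q^{g_i(\eta^+,\xi)}D(\eta^+,\xi).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Read the gaps from right to left. If they pass from $0$ to $-1$, then $D$ contains the factor $1-q^0$. Part (1) follows from this.

Write $D=D_0d$, where $d$ collects the factors with $j\in\{i,i+1\}$. Then $D_0$ does not change when either pair in these positions is swapped. Put $g=g_{i+1}$, and note that $g\ge0$ if $D_0\ne0$.

If $\eta_i=\eta_{i+1}$ or $\xi_i=\xi_{i+1}$, then $d$ does not change under the swaps either, and there is nothing to prove. In the remaining cases, with rows $\eta=10,01$ and columns $\xi=10,01$,
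$$d=\begin{pmatrix}1&1-q^g\\1-q^{g+1}&1\end{pmatrix},\qquad
W_id-d=p\begin{pmatrix}-q^{g+1}&q^g\\q^{g+2}&-q^{g+1}\end{pmatrix}=\widetilde W_id-d .$$
This gives (2). Part (3) can be read off from $d$, since $g_i(\eta^+,\xi)$ equals $g+1$ in the first column and $g$ in the second.
\end{proof}

Fix a diagram, and consider the cut reached after $k$ crossings. Let $\alpha_k$ be the unconditioned law of $\eta$ on this cut. Let $\beta_k$ be the law of $\xi$ on this cut, when $\xi$ starts from $0^{L+N}1^M$ at the end of the diagram and runs backwards with the kernels $\widetilde W_i$.

We have $D(\cdot,0^{L+N}1^M)={\bf 1}_E$. By Lemma \ref{dual}(2) and backward induction, the probability of $E$ given the state $\eta$ after $k$ crossings is
\begin{equation}\label{Phi}
\Phi_k(\eta)=\sum_\xi\beta_k(\xi)D(\eta,\xi).
\end{equation}
Hence
$$\nu_k(\eta,\xi)=Z^{-1}\alpha_k(\eta)\beta_k(\xi)D(\eta,\xi)$$
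is a probability measure, and its first marginal is the law of $\eta$ under $\QQ$.

The second marginal is described by a model of the same type. A star will denote quantities for the \emph{reflected parameters} $(s^*,u^*,w^*)=(1/w,1/u,1/s)$, with the same $q$. For $P=(x,y,m)$ we put $P^*=(m,y,x)$.

\begin{lemma}\label{reflect}
Under $\nu_k$, the gap at a face with coordinates $P=(x,y,m)$ equals $H+H^*-y$, where $H$ has the law of $\mathsf H(P)$ and $H^*$ has the law of $\mathsf H^*(P^*)$.
\end{lemma}

\begin{proof}
Read the diagram backwards and replace each letter by its inverse. This gives a diagram for the reflected parameters, with $L$ and $M$ exchanged. In it our face has coordinates $P^*$.

Put $(\eta^*,\xi^*)=(1-\xi,1-\eta)$. Since $p(1/b,1/a)=p(a,b)$, the variables $\eta^*$ and $\xi^*$ follow the forward and backward chains of the new diagram, with the correct initial states. The gaps and $D$ are unchanged. So $\nu_k$ is mapped to the corresponding measure of the new diagram.

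Let $\tilde h=\sum_{j>i}\xi_j$. Since $K-i=(L-x)+y+(M-m)$, the new reduced height is
$$H^*=(K-i-\tilde h)-(L-x)=y+(M-m)-\tilde h .$$
Thus $H+H^*-y=h-\tilde h=g_i$.
\end{proof}

The vertices of the first two blocks may be sampled in any order in which each vertex follows its left and bottom neighbors. Every such order is a diagram, and all of them give the same law of paths. Given $R$, we choose an order that lists the past of $R$ first and then $R$.

\begin{lemma}\label{TV}
We have $\delta(R)\le(1-q)^{-1}\sum_k\EE_{\nu_k}[q^{g}]$. The sum is over the crossings in $R$, and $g$ is the gap at the face northeast of the $k$-th crossing.
\end{lemma}

\begin{proof}
Let the $k$-th crossing be at $i$. If it acts on a state $\eta$ with $\eta_i=\eta_{i+1}$, its outcome is deterministic. Otherwise it produces $\eta^\pm$ with probabilities $r_\pm$. Under $\QQ$ these probabilities become $r_\pm\Phi_k(\eta^\pm)/\Phi_{k-1}(\eta)$. The total variation distance between the two transitions is
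$$r_+r_-\,|\Phi_k(\eta^+)-\Phi_k(\eta^-)|\,/\,\Phi_{k-1}(\eta).$$
Under $\QQ$ the state $\eta$ has law $\alpha_{k-1}\Phi_{k-1}/Z$. By (\ref{Phi}) and Lemma \ref{dual}(3), the expected distance is at most
$$\frac1{(1-q)Z}\sum_{\eta:\,\eta_i\ne\eta_{i+1}}\alpha_{k-1}(\eta)\,r_+\sum_\xi\beta_k(\xi)\,q^{g_i(\eta^+,\xi)}D(\eta^+,\xi)\le\frac{\EE_{\nu_k}[q^{g_i}]}{1-q}.$$
Start the conditioned and the unconditioned chains from the same past, and couple them optimally at each crossing until they disagree. A union bound gives the claim.
\end{proof}

The duality also gives an approximate monotonicity, which we use in Section \ref{S4}. A pathwise statement of this type appears in \cite{ACH1,ACH2}.

\begin{lemma}\label{mono}
Consider $\SV(s,b)$ on a rectangle with $K$ entrance edges. Take two deterministic height functions $h^1\le h^2$ on its left and bottom sides. Then the resulting heights at the northeast corner satisfy
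$$\PP(h^1_{NE}\ge k+2r)\le\PP(h^2_{NE}\ge k)+2Kq^r\qquad\text{for all integers $k$ and $r\ge0$}.$$
\end{lemma}

\begin{proof}
Let $\xi$ be empty on the top side and full on the right side, and run it backwards. Normalize its height $\tilde h$ to vanish at the northeast corner. For either entrance data, choose $g_K$ so that $g=h-\tilde h-k$. This constant is the same on all cuts.

On the exit cut, $\min(h-\tilde h)=h_{NE}$. Let $V$ be this minimum on the entrance cut. By Lemma \ref{dual}(2), $D$ has the same expectation on both cuts. Lemma \ref{dual}(1) then gives, for every $k$,
$$\PP(h_{NE}\ge k+r)\le\PP(V\ge k)+Kq^r,\qquad \PP(V\ge k+r)\le\PP(h_{NE}\ge k)+Kq^r .$$
It remains to note that $V$ is nondecreasing in the entrance heights.
\end{proof}

\subsection{A lower bound for the gap}
For $P\in[0,\infty)^3$ let
$$\gamma(P)=\int_0^1\max\big(F_P'(\theta),0\big)\,d\theta .$$
This is a continuous function of $P$. For $x>0$ we have $\gamma(x,y,1)>0$ exactly when $(x,y)\in\mathcal R$.

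Suppose $\gamma(P)>0$. Since $F_P'$ is concave, the set where it is positive is an interval with endpoints $\theta_-<\theta_+$, and $\gamma(P)=F_P(\theta_+)-F_P(\theta_-)$. The identity $\rho^*_{1/a}(1-\theta)=1-\rho_a(\theta)$ gives
\begin{equation}\label{star}
F^*_{P^*}(1-\theta)=y-F_P(\theta),\qquad\gamma^*(P^*)=\gamma(P),\qquad\theta_+^*=1-\theta_- .
\end{equation}

\begin{proposition}\label{gap}
Let $\mathcal C$ be a compact subset of $\{\gamma>0\}$. There is a constant $C$ with the following property for all $n\ge1$ and all $L,N,M$. If the faces northeast of the vertices of $R$ have coordinates in $n\mathcal C$, then $\delta(R)\le Ce^{-n/C}$.
\end{proposition}

\begin{proof}
We say that an event is \emph{overwhelmingly likely} if the probability of its complement decays exponentially in $n$. For $P=(x,y,m)\in[0,\infty)^3$ define
$$\underline H(P)=\sup\{c:\ \mathsf H(nP)\ge cn\text{ is overwhelmingly likely}\},\qquad G(P)=\underline H(P)+\underline H^*(P^*)-y .$$
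By Lemma \ref{faces}(2), both functions are Lipschitz. The proof has three steps.

\step1 We prove the proposition with $\{G>0\}$ in place of $\{\gamma>0\}$.

Let $G(P)=6\varepsilon>0$, and consider a face whose coordinates are within $\ell^1$-distance $\varepsilon n$ of $nP$. By Lemma \ref{faces}(2), the variables of Lemma \ref{reflect} satisfy
$$H\ge n(\underline H(P)-2\varepsilon)-3,\qquad H^*\ge n(\underline H^*(P^*)-2\varepsilon)-3$$
outside an event of probability $Ce^{-n/C}$, uniformly over such faces. The gap is then at least $\varepsilon n-6$. It is always nonnegative under $\nu_k$, so $\EE_{\nu_k}[q^g]$ is exponentially small. Cover $\mathcal C$ by finitely many such balls and apply Lemma \ref{TV}, where the sum has $O(n^2)$ terms.

\step2 Let $\gamma(P)>0$. Assume that
\begin{equation}\label{hyp}
G(P')>0\quad\text{for every $P'$ with the same $y$-coordinate as $P$ and with }\gamma(P')>\gamma(P).
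\end{equation}
We show that $\underline H(P)\ge F_P(\theta_+)$.

For points with $m=0$, Lemmas \ref{faces}(3) and \ref{basic}(3) give
\begin{equation}\label{end}
\underline H(x,y,0)\ge d_u(x,y)=\max_\theta F_{(x,y,0)}(\theta).
\end{equation}
So we may assume $m>0$. Put $c=\rho_w'(\theta_+)/\rho_s'(\theta_+)$ and $P_r=(x+cr,y,m-r)$ for $0\le r\le m$. Then
\begin{equation}\label{move}
F_{P_r}=F_P+r(\rho_w-c\rho_s-1).
\end{equation}
The function $\rho_w-c\rho_s$ is strictly concave, and its derivative vanishes at $\theta_+$. This has two consequences. First, its value at $\theta_+$ is $d_w(c,1)$. Second, $F_{P_r}'>F_P'$ on $[0,\theta_+)$ for $r>0$. Hence $\gamma(P_r)>\gamma(P)$, and so $G(P_r)>0$ by (\ref{hyp}).

Fix $r_0\in(0,m)$. Since $G$ is continuous, we can choose $r_0<r_1<\dots<r_J=m$ so that each rectangle with opposite corners $P_{r_j}$ and $P_{r_{j+1}}$ lies in $\{G>0\}$. After scaling by $n$, these are rectangles in the second block of a standard diagram with $N=\lfloor ny\rfloor$, $M=\lfloor nm\rfloor$ and $L$ large.

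Fix $\varepsilon>0$. By Step 1 and parts (1) and (3) of Lemma \ref{basic}, it is overwhelmingly likely that $h$ increases across the $j$-th rectangle by at most $n(r_{j+1}-r_j)(d_w(c,1)+\varepsilon)$. Sum over $j$, recall that $H=h-(M-m)$, and use (\ref{move}). We find that from $nP_{r_0}$ to $nP_m$ the reduced height increases by at most
$$n\big(F_{P_m}(\theta_+)-F_{P_{r_0}}(\theta_+)+\varepsilon m\big).$$
Together with (\ref{end}) at $P_m$, this gives $\underline H(P_{r_0})\ge F_{P_{r_0}}(\theta_+)$. Letting $r_0\to0$ proves the claim.

\step3 We show that $\gamma(P_0)>0$ implies $G(P_0)>0$. By Step 1 this completes the proof.

Suppose that $G(P_0)\le0$. Consider the points $P$ with the same $y$-coordinate as $P_0$ such that $G(P)\le0$ and $\gamma(P)\ge\gamma(P_0)$. They form a nonempty closed set. The set is bounded, because $\gamma(P)>0$ forces $x\min\rho_s'+m\min\rho_w'<y$. Let $P$ maximize $\gamma$ on it.

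Then (\ref{hyp}) holds, and Step 2 gives $\underline H(P)\ge F_P(\theta_+)$. The functions $G$ and $\gamma$ are invariant under reflection, so Step 2 also applies to the reflected model at $P^*$. By (\ref{star}) it gives $\underline H^*(P^*)\ge y-F_P(\theta_-)$. Adding the two bounds, we get $G(P)\ge\gamma(P)>0$, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{phase}}\label{S4}
We combine Proposition \ref{gap} with known limit theorems for the stochastic model. From now on $q=s^{-2}$. By Lemma \ref{ident}, we may replace $\PP^{N,M}$ by the first block under $\QQ$. We take $L$ so large that the total variation error is at most $e^{-M}$.

\subsection{Convergence to the KPZ fixed point}
Let $\mathcal U$ be the space of upper semicontinuous functions $\mathbb R\to[-\infty,\infty]$ with the topology of local hypograph convergence. Thus $f_n\to f$ if $\limsup f_n(z_n)\le f(z)$ whenever $z_n\to z$, and each $z$ admits a sequence $z_n\to z$ with $f_n(z_n)\to f(z)$. This space is compact and metrizable. For $f\in\mathcal U$ and $r<t$ write
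$$(f*\LL_{r,t})(z)=\sup_x\big(f(x)+\LL(x,r;z,t)\big).$$
The landscape is stationary in time and independent over disjoint time intervals, and $(f*\LL_{r,r'})*\LL_{r',t}=f*\LL_{r,t}$; see \cite{DOV}.

Fix $\theta\in(0,1)$ and $b\in\{u,w\}$. Let $h^n$ be height functions of $\SV(s,b)$ on the half-plane, with deterministic initial data. Put
\begin{equation}\label{scale}
\ff_t^n(z)=n^{-1/3}\big(\rho_bY-\rho_sX-h^n(X,Y)\big),\qquad Y=tn/\tau_b,\quad X=c_bY+2\chi_s^{-1}n^{2/3}z .
\end{equation}

\begin{proposition}[{\cite[Section 2.5]{ACH2}}]\label{ACH}
Suppose that $\ff_0^n(z)\le C(1+|z|)$ for all $n$ and $z$, and that $\ff_0^n\to\ff$ in $\mathcal U$, where $\ff\not\equiv-\infty$. Then for $t>0$ we have $\ff_t^n\Rightarrow\ff*\LL_{0,t}$, uniformly on compact sets.
\end{proposition}

In \cite{ACH2} time runs horizontally. Reflecting in the diagonal and exchanging occupied and empty edges preserves the weights and gives our convention. For step data, $\ff_0^n$ converges to the narrow wedge, which is $0$ at the origin and $-\infty$ elsewhere. The limit is then $\LL(0,0;\cdot,t)$.

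\begin{lemma}\label{extra}
Let $t>0$.
\begin{enumerate}
\item Proposition \ref{ACH} also holds for $\ff\equiv-\infty$. That is, $\max_{|z|\le A}\ff^n_t(z)\to-\infty$ in probability for every $A$.
\item For step data, the variables $\sup_{z:X\ge0}(\ff_t^n(z)-|z|)$ are tight from above.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mathfrak w^n$ be the rescaled step data, and let $A'>0$. The initial data $\max(\ff_0^n,\mathfrak w^n-A')$ converge to the narrow wedge lowered by $A'$. By Proposition \ref{ACH}, their evolution at $z=0$ and time $2t$ converges to $\LL(0,0;0,2t)-A'$.

By Lemma \ref{basic}(2), both this evolution and $\ff^n_{2t}(0)$ can be computed, with probability tending to one, in a rectangle of size $O(n)$ with a full left side. Apply Lemma \ref{mono} with $r=\lceil\log^2n\rceil$, and then let $A'\to\infty$. We get $\ff^n_{2t}(0)\to-\infty$ in probability.

Now apply Lemma \ref{basic}(1) from a point where $\ff_t^n$ attains its maximum on $[-A,A]$. This gives $\ff^n_{2t}(0)\ge\max_{|z|\le A}\ff_t^n(z)+\zeta_n$. Given the rows up to time $t$, the variable $\zeta_n$ is a rescaled step height at a point of $[-A,A]$. So $\zeta_n$ is tight, and (1) follows.

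(2) By Lemma \ref{basic}(1), the rescaled step profile lies below the rescaled profile of the stationary model with height $0$ at the origin. In the stationary model, the increments along each row form a centered random walk under diffusive scaling. The supremum of such a walk minus $|z|$ is tight. It remains to see that the stationary value at $z=0$ and time $t$ is tight. This follows from Proposition \ref{ACH}, applied conditionally on the initial data by means of Donsker's theorem and Skorokhod's representation.
\end{proof}

The next lemma will identify the initial data on the caustic. Its proof is in Section \ref{S5}.

\begin{lemma}\label{wedge}
Let $\tau>0$. For $k\ge1$ let $\ff_k$ be a random element of $\mathcal U$, independent of $\LL$, such that
$$(\ff_k*\LL_{0,\tau})(z)\overset{d}{=}\LL(0,0;z,\tau+1/k)\qquad\text{for every }z\in\mathbb R.$$
Then for every $t>0$ we have $\ff_k*\LL_{1/k,t}\to\LL(0,0;\cdot,t)$ in probability, uniformly on compact sets.
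\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
The proof has four steps.

\step1 We introduce two kinds of routes and cover them by rectangles in which the model is stochastic.

Consider the points $P=(c_uy-c_wm,y,m)$ with $0\le m\le1$, and call $t=\tau_uy-\tau_wm$ the \emph{time} of $P$. If $t>0$, then the first coordinate of $P$ is positive, and $\gamma(P)>0$ by (\ref{crit}). A \emph{route} starting at time $r_0>0$ is a segment $(P_t)$ of such points, parametrized by time, of one of two kinds.
\begin{itemize}
\item On a \emph{$u$-route} we have $m=1$, and $t$ runs over an interval $[r_0,T]$. It lies in the first block of a standard diagram with $N$ large enough.
\item On a \emph{$w$-route} the coordinate $y=(\tau_w+r_0)/\tau_u$ is fixed and $m$ decreases from $1$ to $0$, so that $t$ runs over $[r_0,r_0+\tau_w]$. It lies in the second block of a standard diagram with $N=\lfloor My\rfloor$.
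\end{itemize}
On either route put
$$\hh^M_t(z)=M^{-1/3}\big(F_Q(\theta)-H(Q)\big),\qquad Q=MP_t+(2\chi_s^{-1}M^{2/3}z,0,0),$$
where $H(Q)$ is the reduced height of the face with coordinates $Q$.

On a $u$-route this is the process of the theorem. At a common starting time, the two kinds of route give profiles with the same law, up to a vanishing total variation error. On a $b$-route, $\hh^M$ is obtained from $h$ by the scaling (\ref{scale}) with $n=M$, up to a shift of the origin and of the height.

Given $0<r_0<T$, the points $P$ above with $r_0\le\tau_uy-\tau_w\le T$ form a compact set. Choose $\varepsilon>0$ so that all points within $x$-distance $3\varepsilon$ of this set have $x>0$ and $\gamma>0$. This $\varepsilon$ serves the $u$-route on $[r_0,T]$ and every $w$-route that starts on it.

Subdivide a $b$-route at times $r_0<r_1<\dots<r_J$, which may include any prescribed finite set. Choose the mesh so small that the number $Y$ of rows between consecutive times satisfies $(C_0+c_b)Y\le\varepsilon M/2$. Let $R_j$ be the rectangle between the rows of $r_j$ and $r_{j+1}$ whose columns are within $2\varepsilon M$ of $MP_{r_j}$.

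By Proposition \ref{gap}, $\delta(R_j)\to0$. So we can construct coins in $R_j$, independent of its past, that generate the configuration in $R_j$ with probability tending to one.

\step2 We show that the variables
$$S_j=\max_{|z|\le\varepsilon\chi_sM^{1/3}/2}\big(\hh^M_{r_j}(z)-|z|\big)$$
are tight from above. The range of $z$ corresponds to the columns within $\varepsilon M$ of the route.

The leftmost maximizer $z_j$ is determined by the past of $R_j$. Apply Lemma \ref{basic}(1) to the subrectangle of $R_j$ whose corners correspond to $(z_j,r_j)$ and $(z_j,r_{j+1})$. With probability tending to one,
$$\hh^M_{r_{j+1}}(z_j)\ge\hh^M_{r_j}(z_j)+\zeta_M,$$
where $\zeta_M$ is a rescaled step height. It is tight by Proposition \ref{ACH}. Thus $S_j\le S_{j+1}-\zeta_M$.

At the end of a $w$-route, Lemma \ref{faces}(3) identifies the profile with that of $\SV(s,u)$ with step data, scaled by (\ref{scale}) at time $r_0+\tau_w$. So $S_J$ is tight from above by Lemma \ref{extra}(2), and then so is every $S_j$. The claim for a $u$-route follows, because each of its times $r_j$ is the start of a $w$-route.

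\step3 Suppose that $\hh^M_{r_0}\Rightarrow\ff$ in $\mathcal U$ along a subsequence. We show that along this subsequence, on either kind of route,
\begin{equation}\label{evolve}
\big(\hh^M_{r_j}\big)_{1\le j\le J}\Rightarrow\big(\ff*\LL_{r_0,r_j}\big)_{1\le j\le J}
\end{equation}
uniformly on compact sets, with $\LL$ independent of $\ff$. For now the limit may be identically $-\infty$.

At time $r_j$, keep the vertical edges within $\varepsilon M$ of the route. Fill all edges further left and empty all edges further right. The modified profile agrees with $\hh^M_{r_j}$ on compact sets for large $M$. It decreases away from the window, so it is at most $S_j+|z|+o(1)$ on all of $\mathbb R$.

Run the half-plane model from these data, with the coins of $R_j$ and with fresh coins elsewhere. Changes on the right have no influence to their left. By Lemma \ref{basic}(2), changes on the left travel at most $C_0Y$ columns, with probability tending to one. So at time $r_{j+1}$ the half-plane heights agree with ours within $\varepsilon M/2$ of the route, with probability tending to one.

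Assume inductively that the profiles up to time $r_j$ converge jointly. By Step 2 and Skorokhod's representation, after passing to a further subsequence we may assume that they converge almost surely and that $S_j$ stays bounded above. Apply Proposition \ref{ACH} and Lemma \ref{extra}(1) conditionally on the rows up to time $r_j$. They show that the limit at time $r_{j+1}$ is obtained from the limit at time $r_j$ by applying an independent copy of $\LL_{r_j,r_{j+1}}$. This proves (\ref{evolve}).

\step4 We identify the limit. Since $\mathcal U$ is compact, every subsequence has a further subsequence along which $\hh^M_{1/k}\Rightarrow\ff_k$ for each $k\ge1$.

Apply (\ref{evolve}) to the $w$-route that starts at time $1/k$. By Lemma \ref{faces}(3) and Proposition \ref{ACH}, its final profile converges to $\LL(0,0;\cdot,\tau_w+1/k)$. Hence the $\ff_k$ satisfy the hypothesis of Lemma \ref{wedge} with $\tau=\tau_w$.

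Next apply (\ref{evolve}) to a $u$-route that starts at time $1/k<\min_it_i$. It shows that $(\hh^M_{t_i})_i$ converges along our subsequence to $(\ff_k*\LL_{1/k,t_i})_i$. The law of this limit therefore does not depend on $k$. Letting $k\to\infty$ and using Lemma \ref{wedge}, we see that it is the law of $(\LL(0,0;\cdot,t_i))_i$.
\end{proof}

\subsection{Pure states and the phase boundary}
We use the following results of Aggarwal. They are stated in \cite{A20} on a cylinder. They carry over to the half-plane because influence travels at finite speed, as in Lemma \ref{basic}(2).

\begin{proposition}[{\cite[Section 1.4]{A20}}]\label{Agg}
Consider $\SV(s,u)$ on the half-plane. Suppose that the density of the initial data on scale $M$ converges weakly to $\varrho_0:\mathbb R\to[0,1]$. Let $\varrho$ be the entropy solution of
$$\partial_y\varrho+\partial_x\Big(\frac{u\varrho}{s+(u-s)\varrho}\Big)=0,\qquad\varrho(\cdot,0)=\varrho_0 .$$
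Then the density of occupied vertical edges converges weakly to $\varrho$, in probability. Near a continuity point $(x,y)$ of $\varrho$ with $y>0$, the local statistics converge to the stationary measure with vertical density $\varrho(x,y)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{phase}]
Part (1) follows from Proposition \ref{gap}, with $\mathcal C=B\times\{1\}$ and $n=M$, and from Lemma \ref{ident}.

We next prove (3). The limit shape follows from Theorem \ref{main} at $z=0$ and from the Lipschitz property of $h$. Since $F'$ vanishes at $\theta(x,y)$, the limiting density of vertical edges in $\mathcal K$ is $\rho_s(\theta(x,y))$.

Given a point of $\mathcal K$, take a rectangle in $\mathcal K$ centered at it, whose width is more than $4C_0$ times its height. By part (1) and Lemma \ref{basic}(2), with probability tending to one our model agrees near the point with the half-plane model started from the bottom side of the rectangle. The initial density of that model converges in probability, so Proposition \ref{Agg} applies. Near the point, the entropy solution must equal $\rho_s(\theta(x,y))$, which is continuous. The local statistics therefore converge to $\mu_{\theta(x,y)}$.

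Finally we prove (2). Take a point of $\Gamma$ in the interior of $B$. Let $B'\subset B$ be a rectangle of the same shape as above, centered at this point, and let $U$ be a small neighborhood of the point.

The flux in Proposition \ref{Agg} is uniformly concave on $[0,1]$. By Oleinik's estimate \cite[Section 3.4]{Ev}, every entropy solution started at the bottom of $B'$ satisfies $\partial_x\varrho\ge-C_1$ on $U$. The constant $C_1$ does not depend on the initial data. On the other hand, differentiating $F'(\theta(x,y))=0$ and using (\ref{crit}) gives
$$\partial_x\rho_s(\theta(x,y))=\frac{(\rho_s')^2}{F''}=-\frac{\chi_s^2}{2t}\qquad\text{at }(x,y)=\mathsf p_\theta(t).$$
This is less than $-C_1-2$ on some disc in $U\cap\mathcal K$.

Let $\psi\ge0$ be a smooth function supported in that disc, with integral one. Let $A_M$ be the event that
$$M^{-2}\sum(\partial_x\psi)(X/M,Y/M)>C_1+1,$$
where the sum is over the occupied vertical edges $(X,Y)$. By part (3) and integration by parts, $\PP^M(A_M)\to1$.

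Now consider the stochastic model on $MB'$ with any sequence of entrance data. Along a subsequence the bottom densities converge weakly. Then Lemma \ref{basic}(2), Proposition \ref{Agg} and Oleinik's estimate show that the probability of $A_M$ tends to zero. This convergence is therefore uniform over the entrance data of $MB'$. By conditioning, it is also uniform for the stochastic model on $MB$. Hence $\delta(MB)\to1$.
\end{proof}

\section{Identification of the narrow wedge}\label{S5}
It remains to prove Lemma \ref{wedge}. We use three facts from \cite{DOV}. First, $\LL$ is continuous. Second,
$$\LL(x,0;z,t)\overset d=t^{1/3}\zeta-(z-x)^2/t,$$
where $\zeta$ has the GUE Tracy--Widom law. Third, for fixed $t>0$ the landscape $\LL(x,r;z,t)$ is almost surely bounded above over $x\in\mathbb R$, $0\le r\le t/2$ and $z$ in a compact set \cite[Corollary 10.7]{DOV}. We also recall that $\Psi(\lambda)=\EE e^{\lambda\zeta}$ is finite for all real $\lambda$.

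\begin{proof}[Proof of Lemma \ref{wedge}]
The proof has three steps.

\step1 We bound $\ff_k$ from above by parabolas. Put $\tau_k=\tau+1/k$ and
$$U_k(z)=\sup_x\Big(\ff_k(x)-\frac{(z-x)^2}{\tau}\Big)+\frac{z^2}{\tau_k}.$$
For $\lambda>0$, independence gives
$$\EE\big[e^{\lambda(\ff_k*\LL_{0,\tau})(z)}\,\big|\,\ff_k\big]\ge\Psi(\lambda\tau^{1/3})\sup_xe^{\lambda(\ff_k(x)-(z-x)^2/\tau)}.$$
Taking expectations and using the hypothesis, we obtain
\begin{equation}\label{mgf}
\EE e^{\lambda U_k(z)}\le\frac{\Psi(\lambda\tau_k^{1/3})}{\Psi(\lambda\tau^{1/3})}.
\end{equation}
The right side tends to $1$ for every $\lambda$. So $\limsup_k\PP(U_k(z)>\varepsilon)\le e^{-\lambda\varepsilon}$ for all $\lambda,\varepsilon>0$. Hence the positive part $U_k(z)^+$ tends to $0$ in probability for each $z$. The case $\lambda=1$ of (\ref{mgf}) also gives $\PP(U_k(z)>|z|)\le Ce^{-|z|}$ for all $k$ and $z$.

\step2 Let $S_k=\sup\ff_k$. We show that, in probability,
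\begin{equation}\label{conc}
S_k^+\to0,\qquad\text{and}\qquad\sup_{|x|\ge\varepsilon}\ff_k(x)\to-\infty\quad\text{for each }\varepsilon>0 .
\end{equation}
For all $x$ and $z$ we have $\ff_k(x)\le U_k(z)+(z-x)^2/\tau-z^2/\tau_k$. Fix a large integer $A$ and use this bound in three ways.
\begin{itemize}
\item For $|x|\le\varepsilon$, take $z=0$. This gives $\ff_k(x)\le U_k(0)+\varepsilon^2/\tau$.
\item For $\varepsilon\le|x|\le A$, take $z=\pm A$ with the sign of $x$. Since $(A-|x|)^2-A^2\le-\varepsilon A$, this gives $\ff_k(x)\le U_k(\pm A)-\varepsilon A/\tau+o(1)$ as $k\to\infty$.
\item For $|x|\ge A$, take the integer $z$ nearest to $x$. By a union bound, outside an event of probability $C'e^{-A}$ we have
$$\sup_{|x|\ge A}\ff_k(x)\le\max_{|z|\ge A}\Big(|z|+\frac1\tau-\frac{z^2}{\tau+1}\Big).$$
\end{itemize}
Let $k\to\infty$ and then $A\to\infty$. The last two bounds give the second statement in (\ref{conc}). The first bound, with $\varepsilon\to0$, then gives the first statement.

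\step3 We show that $S_k\to0$ and conclude. For $0\le r<t$ we have
$$\Big|e^{(\ff_k*\LL_{r,t})(z)}-e^{S_k+\LL(0,0;z,t)}\Big|\le\sup_xe^{\ff_k(x)}\Big|e^{\LL(x,r;z,t)}-e^{\LL(0,0;z,t)}\Big| .$$
Take $r=0$ or $r=1/k$, and split the supremum at $|x|=\varepsilon$. By (\ref{conc}), the continuity of $\LL$ and its upper bound, we get
\begin{equation}\label{last}
e^{(\ff_k*\LL_{r,t})(z)}-e^{S_k+\LL(0,0;z,t)}\to0
\end{equation}
in probability, uniformly for $z$ in compact sets.

Let $V$ be a subsequential limit in law of $e^{S_k}$, taken independent of $\LL$. By (\ref{conc}) we have $0\le V\le1$. Use (\ref{last}) with $r=0$, $t=\tau$ and $z=0$, together with the hypothesis. It shows that $Ve^{\LL(0,0;0,\tau)}$ has the same law as $e^{\LL(0,0;0,\tau)}$. Taking expectations gives $\EE V=1$, so $V=1$ almost surely.

Thus $S_k\to0$ in probability. The lemma now follows from (\ref{last}) with $r=1/k$.
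\end{proof}

\end{document}
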